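\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\Sigma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CV}{C^{0}_P(\Sigma)}
\newcommand{\dn}{d_{qt}}
\newcommand{\dpa}{d_{\pi}}
\newcommand{\de}{\widehat{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Or}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum intersection numbers, pants graphs and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

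\begin{document}

\begin{abstract}
We compute the quantum intersection number, which Detcherry and Kalfagianni defined from the curve operators of the $SU(2)$-Witten-Reshetikhin-Turaev TQFT. For a multicurve $\gamma$ and a pants decomposition $P$, it is the largest even integer not exceeding $\prod_{\alpha\in P}(I(\gamma,\alpha)+1)$. We also determine the associated metric on pants decompositions: it is exactly twice the path metric of the pants graph with one extra type of edge.

It follows that the volume of a hyperbolic mapping torus is at most $v_8$ times the translation length of the monodromy in this metric, where $v_8$ is the volume of the regular ideal octahedron. This constant is optimal in every genus. We show that the constant in the opposite inequality grows at least linearly with the genus.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to make exact the coarse relations, found by Detcherry and Kalfagianni \cite{DK}, between the $SU(2)$-Witten-Reshetikhin-Turaev TQFT, the pants graph of a surface, and volumes of fibered hyperbolic 3-manifolds.

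Throughout, $\s$ is a closed oriented surface of genus $g\geq 2$, and $I$ denotes geometric intersection number. Let $\CV$ be the set of pants decompositions of $\s$ up to isotopy. An \emph{$S$-move} exchanges two curves that meet once in a one-holed torus, and an \emph{$A$-move} exchanges two curves that meet twice in a four-holed sphere. These \emph{elementary moves} are the edges of the \emph{pants graph} \cite{HT}, whose path metric we denote by $\dpa$.

Each $P\in\CV$ gives an orthonormal basis of the level $r$ TQFT space $V_r(\s)$, and each multicurve $\gamma$ gives a \emph{curve operator} $T_r^\gamma$ on this space \cite{BHMV}. For large $r$, the non-zero entries of $T_r^\gamma$ in this basis lie on a fixed finite set of diagonals \cite{RD}. The number of these diagonals, other than the main one, is the \emph{quantum intersection number} $n(\gamma,P)$ of \cite{DK}. It defines a metric on $\CV$ by
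$$\dn(P,Q)=\inf\ \sum_{i}\min\{n(P_i,P_{i+1}),\ n(P_{i+1},P_i)\},$$
where the infimum runs over all finite sequences in $\CV$ from $P$ to $Q$.

The first main theorem of \cite{DK} says that $(\CV,\dn)$ is quasi-isometric to Teichm\"uller space with the Weil-Petersson metric. It is deduced from a theorem of Brock \cite{Br1} and the inequalities $\frac{A}{3g-3}\dpa\leq\dn\leq2\dpa$, where $A>0$ depends on $g$. We identify the metric $\dn$ completely. Let a \emph{$D$-move} be the exchange of two curves that meet twice in a one-holed torus; it is a composition of two $S$-moves. Let $\de(P,Q)$ be the least number of $A$-, $S$- and $D$-moves needed to pass from $P$ to $Q$.

\begin{theorem}\label{thm:metric}
For all $P,Q\in\CV$ we have $\dn(P,Q)=2\,\de(P,Q)$. In particular,
$$\dpa\leq\dn\leq2\dpa,$$
and both constants are optimal in every genus.
\end{theorem}

One consequence is that every isometry of $(\CV,\dn)$ is induced by a homeomorphism of $\s$; see Corollary \ref{cor:isom}.

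For a mapping class $\phi$, let $M_\phi$ be its mapping torus and let $L^{\dn}(\phi)=\min_P\dn(P,\phi(P))$ be its translation length. Using \cite{Br2}, it is shown in \cite{DK} that for pseudo-Anosov $\phi$ the ratio $\vol(M_\phi)/L^{\dn}(\phi)$ lies between two positive constants depending on $g$. We find the best upper constant, and we show that no lower constant works in all genera. Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron.

\begin{theorem}\label{thm:volume}
\begin{enumerate}
\item[(a)] Every pseudo-Anosov mapping class $\phi$ of $\s$ satisfies
$$\vol(M_\phi)\leq v_8\,L^{\dn}(\phi).$$
In no genus can $v_8$ be replaced by a smaller constant.
\item[(b)] In each genus $g\geq5$ there is a pseudo-Anosov mapping class $\phi$ with
$$\vol(M_\phi)<54\qquad\text{and}\qquad L^{\dn}(\phi)\geq g-4.$$
\end{enumerate}
\end{theorem}

Part (a) combines Theorem \ref{thm:metric} with Agol's octahedral decompositions \cite{Agol}. The mapping classes in (b) are those of Penner \cite{Pe2}. Their volumes are known to be bounded \cite{FLM,KM}, and our contribution is the bound on translation length. Since $\dn\leq2\dpa$, part (b) also shows that the constant in Brock's inequality $L^{\dpa}(\phi)\leq C(g)\,\vol(M_\phi)$ grows at least linearly in $g$. Aougab, Taylor and Webb \cite{ATW} made Brock's inequality effective, with constants that depend factorially on $g$. We do not determine the true growth of $C(g)$.

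\subsection{The value of the quantum intersection number}
The main technical result of \cite{DK} is the estimate
$$\frac{I(\gamma,P)}{3g-3}\leq n(\gamma,P)\leq (I(\gamma,P)+1)^{3g-3}-1.$$
We replace it by an equality. Set
$$N(\gamma,P)=\prod_{\alpha\in P}\big(I(\gamma,\alpha)+1\big).$$

\begin{theorem}\label{thm:formula}
For every multicurve $\gamma$ and every $P\in\CV$,
$$n(\gamma,P)=2\left\lfloor \frac{N(\gamma,P)}{2}\right\rfloor .$$
That is, $n(\gamma,P)=N(\gamma,P)-1$ if all the numbers $I(\gamma,\alpha)$, $\alpha\in P$, are even, and $n(\gamma,P)=N(\gamma,P)$ otherwise.
\end{theorem}

For a pseudo-Anosov $\phi$ with stretch factor $\lambda$, the exponential growth rate of $n(\phi^j(\gamma),P)$ is placed in \cite{DK} between $\lambda$ and $\lambda^{3g-3}$. Theorem \ref{thm:formula} shows that it always equals $\lambda^{3g-3}$, so quantum intersection numbers determine stretch factors; see Corollary \ref{cor:stretch}.

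\subsection{Fourier coefficients and pants moves}
By work of Detcherry \cite{RD}, the possible diagonals of $T^\gamma_r$ are indexed by a box of $N(\gamma,P)$ lattice points, and their limits are the Fourier coefficients of the trace function of $\gamma$. Charles and March\'e \cite{CM} proved that the coefficients at the corners of the box are non-zero. In \cite{DK}, fusion rules are used to prove non-vanishing along an edge of the box. We show that no coefficient vanishes identically. To do so we evaluate at a Fuchsian representation, where all terms have the same sign, and then return to $SU(2)$ by analytic continuation. Positivity of this kind is familiar for trace functions in shear coordinates \cite{FG}.

Given Theorem \ref{thm:formula}, Theorem \ref{thm:metric} reduces to the inequality $2\,\de(P,Q)\leq N(Q,P)$. To prove it we encode pants decompositions by orderings of the edges of the graph $P\cup Q$. This device is due to Lackenby and Yazdi \cite{LY}, and it is a combinatorial form of the Morse theory of \cite{HT}. They obtain $\dpa(P,Q)=O(g^2)\log I(P,Q)$ when $I(P,Q)\geq 2$. They also obtain a quadratic bound, which Sakai \cite{Sa} made explicit as $\dpa(P,Q)\leq6\,I(P,Q)^2$. These bounds do not give our inequality when the intersection numbers are small, so a finer count is needed.

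\section{Curve operators and trace functions}

In this section we recall the results of \cite{RD} that we need, and we express the Fourier coefficients of trace functions in terms of Dehn twists.

\subsection{Preliminaries and definitions}
Fix a pants decomposition $P=\{\alpha_e\mid e\in E\}$ and a multicurve $\gamma$, and put $m_e=I(\gamma,\alpha_e)$. The box
$$B=\{\bk\in\ZZ^E\ \mid\ |k_e|\leq m_e\ \text{ and }\ k_e\equiv m_e\ (\mathrm{mod}\ 2)\ \text{ for all }e\}$$
has $N(\gamma,P)$ elements. Let $U\subset(0,1)^E$ be the open convex set of those $\tau$ such that, for every pair of pants of $P$, the three values of $\tau$ on its boundary satisfy the strict triangle inequalities and have sum less than $2$.

For $\rho:\pi_1(\s)\to SL_2(\CC)$, the \emph{trace function} of $\gamma$ is
$$f_\gamma(\rho)=\prod_{\delta}\big(-\Tr\rho(\delta)\big),$$
the product being over the components $\delta$ of $\gamma$. If $\rho$ takes values in $SU(2)$, define $h(\rho)\in[0,1]^E$ by $\Tr\rho(\alpha_e)=2\cos(\pi h(\rho)_e)$. The representations in $h^{-1}(U)$ are irreducible. The torus $(\RR/2\pi\ZZ)^E$ acts on their conjugacy classes by Goldman's twist flows \cite{Go}: to obtain $\theta\cdot\rho$, cut along each $\alpha_e$ and reglue by the matrix that commutes with $\rho(\alpha_e)$ and has eigenvalues $e^{\pm i\theta_e}$. The orbits are the fibers of $h$ over $U$ \cite{JW}.

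We work at the root of unity $-e^{i\pi/2r}$. The basis $\{\varphi_\bc\}$ of $V_r(\s)$ associated to $P$ is indexed by admissible colorings $\bc\in\ZZ^E$ of a banded graph dual to $P$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{RD}}; see also {\cite[Section 2]{DK}}]\label{thm:RD}
There are analytic functions $G^\gamma_\bk$, for $\bk\in\ZZ^E$, on a neighborhood of $U\times\{0\}$ in $U\times[0,1]$, with the following properties.
\begin{enumerate}
\item Whenever $(\frac{\bc}{r},\frac1r)$ lies in this neighborhood, $T_r^\gamma\varphi_\bc=\pm\sum_\bk G_\bk^\gamma(\frac{\bc}{r},\frac1r)\,\varphi_{\bc+\bk}$.
\item If $\bk\notin B$, then $G_\bk^\gamma=0$.
\item If $\rho$ is an $SU(2)$-representation with $h(\rho)=\tau\in U$, then $|G^\gamma_\bk(\tau,0)|$ is the modulus of the $\bk$-th Fourier coefficient of $\theta\mapsto f_\gamma(\theta\cdot\rho)$.
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{DK}]
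The quantum intersection number $n(\gamma,P)$ is the number of $\bk\neq\mathbf 0$ for which $G_\bk^\gamma$ is not identically zero.
\end{definition}

We will prove the following.

\begin{theorem}\label{thm:full}
There is an open dense subset of $U$ on which $G_\bk^\gamma(\tau,0)\neq0$ for every $\bk\in B$.
\end{theorem}

This implies Theorem \ref{thm:formula}, because $\mathbf 0\in B$ exactly when all the $m_e$ are even, that is, when $N(\gamma,P)$ is odd.

\subsection{A Laurent polynomial}
Fix a hyperbolic metric on $\s$ and realize $P$ and $\gamma$ by geodesics. Let $\delta$ be a component of $\gamma$ that is not in $P$. Orient it and base it at a point off $P$. Let $p_1,\ldots,p_m$ be its successive crossings with $P$, say $p_j\in\alpha_{e_j}$. Let $a_j$ be the loop that follows $\delta$ to $p_j$, turns left, goes once around $\alpha_{e_j}$, and returns along $\delta$. For $\bn\in\ZZ^E$ put $t^\bn=\prod_e t_{\alpha_e}^{n_e}$, where $t_\alpha$ is the left Dehn twist about $\alpha$. Then
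\begin{equation}\label{eq:twistword}
t^\bn(\delta)=a_1^{n_{e_1}}\cdots a_m^{n_{e_m}}\,\delta .
\end{equation}

Let $\rho$ be a representation such that each $\rho(\alpha_e)$ has distinct eigenvalues $\lambda_e^{\pm1}$. Write $\rho(a_j)=\lambda_{e_j}\Pi_j^++\lambda_{e_j}^{-1}\Pi_j^-$, where the $\Pi_j^\pm$ are the spectral projectors. For variables $z=(z_e)_{e\in E}$, set
$$F_\delta(z)=-\Tr\Big(\prod_{j=1}^m\big(z_{e_j}\Pi_j^++z_{e_j}^{-1}\Pi_j^-\big)\,\rho(\delta)\Big).$$
For a component $\delta$ that lies in $P$, set $F_\delta=-\Tr\rho(\delta)$. Define $c_\bk(\rho)$ by
$$\prod_\delta F_\delta(z)=\sum_{\bk\in B}c_\bk(\rho)\,z^\bk .$$
Substituting $z_e=\lambda_e^{n_e}$ and using \eqref{eq:twistword}, we get
\begin{equation}\label{eq:twist}
f_{t^\bn(\gamma)}(\rho)=\sum_{\bk\in B}c_\bk(\rho)\prod_{e\in E}\lambda_e^{n_ek_e}.
\end{equation}
If $\rho$ is an $SU(2)$-representation with $h(\rho)=\tau\in U$ and $\lambda_e=e^{i\pi\tau_e}$, then substituting $z_e=e^{i\theta_e}$ gives $f_\gamma(\theta\cdot\rho)$. Hence the $c_\bk(\rho)$ are the Fourier coefficients in Theorem \ref{thm:RD}(3).

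\section{Non vanishing of all coefficients}

In this section we prove Theorem \ref{thm:full}.

\subsection{Fuchsian representations}
Let $\rho_0:\pi_1(\s)\to SL_2(\RR)$ be a lift of the holonomy of the hyperbolic metric.

\begin{lemma}\label{lem:positive}
We have $c_\bk(\rho_0)\neq0$ for every $\bk\in B$.
\end{lemma}

\begin{proof}
Let $\delta$ be a component of $\gamma$ not in $P$. In the upper half-plane, normalize so that $\rho_0(\delta)=\epsilon\,\mathrm{diag}(\mu,\mu^{-1})$ with $\epsilon=\pm1$ and $\mu>1$. The axes of $\rho_0(a_1),\ldots,\rho_0(a_m)$ are consecutive lifts of curves of $P$ crossing the imaginary axis. Let $u_j<0<v_j$ be their endpoints, and put $u_{m+1}=\mu^2u_1$ and $v_{m+1}=\mu^2v_1$. Distinct lifts are disjoint and share no endpoint, so
$$u_{m+1}<\cdots<u_1<0<v_1<\cdots<v_{m+1}.$$
Consider the vectors and covectors
$$w_j^+=\binom{v_j}{1},\qquad w_j^-=\binom{u_j}{1},\qquad \eta_j^+=(1,\,-u_j),\qquad \eta_j^-=(-1,\,v_j).$$
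The two spectral projectors of $\rho_0(a_j)$ are the matrices $w_j^s\eta_j^s/(v_j-u_j)$, for $s=\pm$. We have
$$\eta_j^+w_{j+1}^+=v_{j+1}-u_j>0,\qquad \eta_j^+w_{j+1}^-=u_{j+1}-u_j<0,$$
$$\eta_j^-w_{j+1}^+=v_j-v_{j+1}<0,\qquad \eta_j^-w_{j+1}^-=v_j-u_{j+1}>0.$$
Thus $\eta_j^sw_{j+1}^{s'}$ is non-zero and has sign $ss'$. Also $\rho_0(\delta)w_1^s=\epsilon\mu^{-1}w_{m+1}^s$. So for any signs $s_1,\ldots,s_m$, and with $s_{m+1}=s_1$,
$$\Tr\big(w_1^{s_1}\eta_1^{s_1}\cdots w_m^{s_m}\eta_m^{s_m}\rho_0(\delta)\big)=\epsilon\mu^{-1}\prod_{j=1}^m\eta_j^{s_j}w_{j+1}^{s_{j+1}}.$$
This is non-zero and has sign $\epsilon\prod_js_js_{j+1}=\epsilon$. Hence the $2^m$ terms in the expansion of $F_\delta$ are non-zero and have the same sign.

Components of $\gamma$ in $P$ contribute non-zero constants. Therefore $\prod_\delta F_\delta$ expands into non-zero terms of a single sign, one for each choice of a sign at every point of $\gamma$ crossing $P$. There are $m_e$ such points on $\alpha_e$, so every monomial $z^\bk$ with $\bk\in B$ occurs, and nothing cancels.
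\end{proof}

\subsection{Passing to $SU(2)$}
The $c_\bk$ depend on a choice of eigenvalues, so we first package them into a polynomial function.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $J=\prod_e\{0,1,\ldots,m_e\}$, and define a polynomial function on $\mathcal R=\mathrm{Hom}(\pi_1(\s),SL_2(\CC))$ by
$$H(\rho)=\det\big(f_{t^{\bn+\bn'}(\gamma)}(\rho)\big)_{\bn,\bn'\in J}.$$
Suppose that all $\lambda_e\neq\pm1$. Let $V$ be the square matrix with entries $\prod_e\lambda_e^{n_ek_e}$, for $\bn\in J$ and $\bk\in B$. By \eqref{eq:twist}, the matrix defining $H$ is $V\,\mathrm{diag}(c_\bk)\,V^T$. Hence
\begin{equation}\label{eq:hankel}
H(\rho)=(\det V)^2\prod_{\bk\in B}c_\bk(\rho).
\end{equation}
The matrix $V$ is a tensor product of Vandermonde matrices with nodes $\lambda_e^{-m_e},\lambda_e^{-m_e+2},\ldots,\lambda_e^{m_e}$. At $\rho_0$ we have $|\lambda_e|\neq1$, so these nodes are distinct. By Lemma \ref{lem:positive}, $H(\rho_0)\neq0$.

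The variety $\mathcal R$ is irreducible \cite{RBC}. The set $h^{-1}(U)$ is a non-empty real submanifold of its smooth locus. Its tangent spaces $Z^1(\pi_1(\s),\mathfrak{su}_2)$ are real forms of the tangent spaces $Z^1(\pi_1(\s),\mathfrak{sl}_2(\CC))$ of $\mathcal R$. A polynomial that vanishes on $h^{-1}(U)$ therefore vanishes on an open subset of $\mathcal R$, and hence everywhere. So $H(\rho)\neq0$ for some $\rho\in h^{-1}(U)$.

By \eqref{eq:hankel} and Theorem \ref{thm:RD}(3), we get $G^\gamma_\bk(h(\rho),0)\neq0$ for all $\bk\in B$. The functions $G_\bk^\gamma(\cdot,0)$ are analytic and $U$ is connected, so the theorem follows.
\end{proof}

\section{The TQFT metric on the pants graph}

The main result of this section is the following inequality.

\begin{theorem}\label{thm:distance}
For all $P,Q\in\CV$ we have $\de(P,Q)\leq\lfloor N(Q,P)/2\rfloor$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:metric}, assuming Theorem \ref{thm:distance}]
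Theorems \ref{thm:formula} and \ref{thm:distance} give $n(Q,P)\geq2\,\de(P,Q)$ for all $P,Q$. By the triangle inequality, $\dn\geq2\,\de$. If $\de(P,Q)=1$, then $N(Q,P)$ is $2$ or $3$, so $n(Q,P)=2$. Hence $\dn\leq2\,\de$.

A $D$-move is a composition of two $S$-moves, so $\de\leq\dpa\leq2\,\de$. Finally, $\dn=2\dpa$ for pairs related by an elementary move, and $\dn=\dpa=2$ for pairs related by a $D$-move.
\end{proof}

\subsection{Three lemmas and set up}
The lemmas stated here are proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:farey}
Suppose that $P$ and $Q$ differ in exactly one curve, and let $i=I(P,Q)$. Then $\de(P,Q)\leq\lceil i/2\rceil$. If $i\geq5$, then $\de(P,Q)\leq\lceil i/2\rceil-1$.
\end{lemma}

\begin{lemma}\label{lem:handle}
Let $\alpha$ be a curve that meets two curves $\beta,\beta'$ of $Q\in\CV$ once each and misses the others. Let $\sigma$ be the boundary of a regular neighborhood of $\alpha\cup\beta$. Then replacing $\beta'$ by $\sigma$ is an $A$-move on $Q$. After this move, replacing $\beta$ by $\alpha$ is an $S$-move.
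\end{lemma}

For the third lemma we use a version of the construction in \cite[Section 3]{LY}. Put $P$ and $Q$ in minimal position, with their common curves coinciding. The remaining curves form a four-valent graph, in which each $\alpha\in P\setminus Q$ consists of $I(Q,\alpha)$ edges. Let $F_0$ be the union of a small disc about each vertex and a thin annulus about each common curve. Given an ordering $\Or=(x_1,\ldots,x_l)$ of the edges, obtain $F_i$ from $F_{i-1}$ by attaching a band along $x_i$ and thickening slightly.

The circles in $\partial F_0,\ldots,\partial F_l$ are disjoint. They cut $\s$ into discs, annuli and pairs of pants. Indeed, $F_i\setminus F_{i-1}$ consists of annuli and one pair of pants, and the components of $\s\setminus F_l$ come from cutting the pants of $P$ along arcs. So the isotopy classes of the essential circles form a pants decomposition, which we denote by $R(\Or)$.

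\begin{lemma}[Reordering Lemma]\label{lem:reorder}
Suppose that $\Or'$ is obtained from $\Or$ by moving one edge to an earlier position. Let $j$ be the number of curves of $R(\Or)$ that are not in $R(\Or')$. Then $\dpa(R(\Or),R(\Or'))\leq2j$. If $j=2$, this distance is at most $3$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:distance}}
We use induction on $N=N(Q,P)$. If $N=1$, then $P=Q$. Assume that $N>1$. Note that a curve of $P$ lies in $Q$ if and only if it is disjoint from $Q$.

\smallskip
\noindent\emph{Case 1: some $\alpha\in P$ meets exactly one curve $\beta$ of $Q$.}
Let $m=I(Q,\alpha)$, and let $Q'$ be obtained from $Q$ by replacing $\beta$ with $\alpha$. Since $\alpha$ is disjoint from $P$, we have $N':=N(Q',P)\leq N/(m+1)$. By Lemma \ref{lem:farey} and induction,
$$\de(P,Q)\leq\Big\lfloor\frac{m+1}2\Big\rfloor+\Big\lfloor\frac{N'}2\Big\rfloor\leq\Big\lfloor\frac{(m+1)N'}2\Big\rfloor\leq\Big\lfloor\frac N2\Big\rfloor.$$

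\smallskip
\noindent\emph{Case 2: some $\alpha\in P$ meets two curves $\beta_1,\beta_2$ of $Q$ once each and misses the others.}
For $i=1,2$, let $\sigma_i$ bound a regular neighborhood of $\alpha\cup\beta_i$. Let $Q_i$ be obtained from $Q$ by replacing $\beta_1,\beta_2$ with $\alpha,\sigma_i$. By Lemma \ref{lem:handle}, $\de(Q,Q_i)\leq2$.

We have $I(Q_i,\alpha)=0$. For every other $\alpha'\in P$ we have $I(\sigma_i,\alpha')\leq2I(\beta_i,\alpha')$, and hence
$$I(Q_1,\alpha')+I(Q_2,\alpha')\leq2I(Q,\alpha').$$
The inequality of arithmetic and geometric means gives $N(Q_1,P)N(Q_2,P)\leq(N/3)^2$. So $N':=N(Q_i,P)\leq N/3$ for some $i$, and by induction $\de(P,Q)\leq2+\lfloor N'/2\rfloor$.

If $N'\geq2$, this is at most $\lfloor3N'/2\rfloor\leq\lfloor N/2\rfloor$. If $N'=1$, then $P=Q_i$. In that case both $\alpha$ and $\sigma_i$ meet $Q$, so $N\geq6$ and the bound holds again.

\smallskip
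\noindent\emph{Case 3: neither of the above.}
Let $\alpha_1,\ldots,\alpha_k$ be the curves of $P\setminus Q$. Each meets at least two curves of $Q$, so $k\geq2$. Each $m_j=I(Q,\alpha_j)$ is at least $3$. Number the curves so that $m_1\leq\cdots\leq m_k$.

Some edge $y$ of $\alpha_1$ joins two different curves of $Q$. Order the edges with $y$ first, then all the edges of $Q$, then the other edges of $P$. Every curve of $Q$ has a side that $y$ does not touch, so it is parallel to a boundary circle of a regular neighborhood of $Q\cup y$. Hence this ordering gives the pants decomposition $Q$.

Now move the other $m_1-1$ edges of $\alpha_1$, one at a time, to the position just before the edges of $Q$. Then do the same with the edges of $\alpha_2,\ldots,\alpha_{k-1}$ in turn. While the edges of $\alpha_j$ are being moved, all the pants decompositions contain the common curves of $P$ and $Q$, as well as $\alpha_1,\ldots,\alpha_{j-1}$. So each of these steps changes at most $k-j+1$ curves, and Lemma \ref{lem:reorder} bounds its cost.

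The final pants decomposition $R$ contains every curve of $P$ except possibly $\alpha_k$. Its remaining curve lies in some $\partial F_i$, which crosses each edge of $\alpha_k$ at most twice. Thus $I(R,P)\leq2m_k$. Since $m_k\geq3$, Lemma \ref{lem:farey} gives $\de(R,P)\leq m_k-1$.

If $k=2$, we obtain $\de(P,Q)\leq3(m_1-1)+(m_2-1)$. This is at most $N/2$, because
$$(m_1+1)(m_2+1)-2(3m_1+m_2-4)=(m_1-1)(m_2-5)+4\geq0$$
whenever $3\leq m_1\leq m_2$.

If $k\geq3$, we obtain
$$\de(P,Q)\leq2k(m_1-1)+2\sum_{j=2}^{k-1}(k-j+1)m_j+(m_k-1).$$
When all $m_j=3$, the right side is $3k^2+k-4\leq4^k/2=N/2$. Raising one $m_j$ by $1$ raises the right side by at most $2k$, and raises $N/2$ by at least $4^{k-1}/2\geq2k$. So $\de(P,Q)\leq N/2$ in all cases. Since $\de$ is an integer, the proof is complete. \qed

\begin{remark}
For arbitrary $P$ and $Q$, one can start with the edges of $Q$ first and move all the edges of $P$ as in Case 3. With $k=|P\setminus Q|$ and $m_1\leq\cdots\leq m_k$, this gives
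$$\dpa(P,Q)\leq2\sum_{j=1}^k(k-j+1)m_j\leq(k+1)\,I(P,Q)\leq(3g-2)\,I(P,Q).$$
\end{remark}

\subsection{Isometries}

\begin{corollary}\label{cor:isom}
Every isometry of $(\CV,\dn)$ onto itself is induced by a homeomorphism of $\s$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:metric}, an isometry is an automorphism of the graph whose edges are the $A$-, $S$- and $D$-moves. Consider an edge that exchanges $\alpha$ and $\beta$. A common neighbor of its endpoints cannot contain both $\alpha$ and $\beta$, so it contains all their common curves. We may therefore list the common neighbors by slopes.

For an $S$-move between $0$ and $\infty$ there are six, namely $\pm1,\pm2,\pm\frac12$. For an $A$-move between $0$ and $\infty$ there are two, namely $\pm1$, and they are not adjacent. For a $D$-move between $1$ and $-1$ there are two, namely $0$ and $\infty$, and they are adjacent. So an isometry preserves the type of each edge, and it is an automorphism of the pants graph. By Margalit's theorem \cite{Ma}, every such automorphism is induced by a homeomorphism.
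\end{proof}

\section{Relations with hyperbolic geometry}

\subsection{The upper bound on volume}
We use the following result.

\begin{theorem}[{Agol \cite[Section 2]{Agol}}]\label{thm:agol}
Let $P_0,\ldots,P_m=\psi(P_0)$ be a path in the pants graph with $a$ $A$-moves and $s$ $S$-moves. Suppose that no curve belongs to every term of its $\psi$-periodic extension. Let $\beta_i$ be the curve introduced by the $i$-th move, and place $\beta_1,\ldots,\beta_m$ in successive fibers of $M_\psi$. The complement of this link is hyperbolic of volume $(2a+s)v_8$. In particular, if $\psi$ is pseudo-Anosov, then $\vol(M_\psi)\leq(2a+s)v_8$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:volume}(a)]
Given $P$, join it to $\phi(P)$ by $\de(P,\phi(P))$ moves, and split each $D$-move into two $S$-moves. The resulting path has
$$2a+s\leq2\,\de(P,\phi(P))=\dn(P,\phi(P)).$$
Since $\phi$ has no periodic curve, Theorem \ref{thm:agol} applies and gives the inequality.

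For sharpness, choose $P$ such that each of its curves borders two different pairs of pants. For each curve of $P$ in turn, perform an $A$-move and then undo it. This is a closed path $P_0,\ldots,P_m$ of $m=6g-6$ $A$-moves, and no curve lies in all its terms. Theorem \ref{thm:agol} with $\psi=\mathrm{id}$ gives a link in $\s\times S^1$ whose complement has volume $2mv_8$.

Let $\phi_j=t_{\beta_1}^j\cdots t_{\beta_m}^j$. Then $M_{\phi_j}$ is obtained by $\pm1/j$ surgery on every component of this link, with the framing given by the fibers. By Thurston's Dehn filling theorem \cite{Th}, $M_{\phi_j}$ is hyperbolic for large $j$, and $\vol(M_{\phi_j})\to2mv_8$. In particular, $\phi_j$ is pseudo-Anosov for large $j$.

Put $\psi_i=t_{\beta_1}^j\cdots t_{\beta_i}^j$. Since $\beta_i\in P_i$, we have $\psi_i(P_i)=\psi_{i-1}(P_i)$, and this is adjacent to $\psi_{i-1}(P_{i-1})$. So the $\psi_i(P_i)$ form a path of length $m$ from $P$ to $\phi_j(P)$. Hence $L^{\dn}(\phi_j)\leq2m$, and $\vol(M_{\phi_j})/L^{\dn}(\phi_j)\to v_8$.
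\end{proof}

\subsection{Dependence of the lower bound on the genus}
We first bound translation lengths from below by using the action on the circle at infinity of the universal cover $\HH^2$ of $\s$. For the background on pseudo-Anosov maps and geodesic laminations, see \cite{CB,FLP}.

\begin{proposition}\label{prop:rotation}
Let $\phi$ be pseudo-Anosov, and suppose that some lift $\tilde\phi$ acts on the circle at infinity with rotation number $\pm1/q$, where $q\geq5$. Then $L^{\dn}(\phi)\geq q-4$.
\end{proposition}

\begin{proof}
Take $\tilde\phi$ to be a lift of the pseudo-Anosov representative. It has no fixed point on the circle, so by Brouwer's theorem it fixes a point of $\HH^2$. It permutes the endpoints of the finitely many stable prongs at that point. An orbit of these endpoints consists of $q$ points $\xi_i$, $i\in\ZZ/q\ZZ$, in cyclic order, with $\tilde\phi(\xi_i)=\xi_{i+1}$. The $\xi_i$ are vertices of one complementary polygon of the lifted stable lamination. Thus, for any hyperbolic metric on $\s$, the interior of the ideal $q$-gon $\Delta$ that they span embeds in $\s$. Moreover, no lift of a closed geodesic ends at a point $\xi_i$.

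Let $P\in\CV$, and let $C$ be the multicurve $P\cap\phi(P)$. Both $C$ and $\phi(C)$ lie in $\phi(P)$, so $I(C,\phi(C))=0$. Choose a hyperbolic metric in which $C$ is geodesic of total length less than $\pi$.

Let $O_i$ be the open arc from $\xi_i$ to $\xi_{i+1}$. Suppose that a lift of a curve of $C$ has endpoints in $O_i$ and $O_j$, with $j\neq i,i\pm1$. The images of these endpoints under $\tilde\phi$ lie in $O_{i+1}$ and $O_{j+1}$. The two pairs are then linked, which contradicts $I(C,\phi(C))=0$. So each lift that crosses $\Delta$ cuts off a triangle containing exactly one vertex $\xi_i$.

The lifts that cut off a given $\xi_i$ are nested and locally finite, and they miss the geodesic from $\xi_{i-1}$ to $\xi_{i+1}$. So, if there are any, one of them cuts off a largest triangle. Remove these largest triangles from $\Delta$. The interior of what remains is convex and misses the lifts of $C$. It therefore embeds in a single component $Y$ of $\s\setminus C$.

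A triangle with an ideal vertex has area at most the length of the opposite side. To see this, put the vertex at $\infty$ in the upper half-plane; the area is then the integral of $|dx|/y$ along that side. The sides in question project to disjoint arcs of $C$, so the removed area is less than $\pi$. Hence
$$2\pi|\chi(Y)|=\mathrm{area}(Y)>(q-2)\pi-\pi,$$
and so $2|\chi(Y)|\geq q-2$.

The curves of $P$ cut the connected surface $Y$ into $|\chi(Y)|$ pairs of pants. So at least $|\chi(Y)|-1$ of them lie in $Y$, and none of these is in $\phi(P)$. Each move changes one curve. By Theorem \ref{thm:metric}, $\dn(P,\phi(P))\geq2(|\chi(Y)|-1)\geq q-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}(b)]
We use the examples of \cite{Pe2}. View $\s$ as the double of a round disc with $g$ holes placed symmetrically about its center. Let $\varrho$ be the rotation of order $g$ that takes hole $i$ to hole $i+1$. Let $b_i$ be the boundary of hole $i$. Let $c_i$ be the double of a straight arc from hole $i$ to hole $i+1$, and let $a_i$ be the double of a radial arc from hole $i$ to the outer boundary. Then $b_i$ meets each of $a_i,c_{i-1},c_i$ once, and there are no other intersections. The complement of these curves consists of $g$ octagons and two central $2g$-gons. Put
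$$\psi_i=t_{c_i}t_{b_i}^{-1}t_{a_i},\qquad \phi=\varrho\,\psi_0,\qquad\text{so that}\qquad \phi^g=\psi_1\psi_2\cdots\psi_g .$$

\smallskip
\noindent\emph{Step 1: the volume.}
By Penner's theorem \cite{Pe1}, $\phi^g$ is pseudo-Anosov, and hence so is $\phi$. The same theorem identifies the stretch factor $\lambda^g$ of $\phi^g$ with the spectral radius of the following action on weights $w$ on the $3g$ curves: the twist about $y$ adds $\sum_{y'}I(y,y')w_{y'}$ to $w_y$.

Start with all weights equal to $1$ and apply $\psi_g,\psi_{g-1},\ldots,\psi_1$ in this order. The weights of $(a_i,b_i,c_i)$ become $(2,5,7)$ for $i=g$, then $(2,5,11)$ for $1<i<g$, and $(2,11,17)$ for $i=1$. Hence $\lambda^g\leq17$. Kojima and McShane \cite{KM} proved that $\vol(M_\phi)\leq3\pi|\chi(\s)|\log\lambda$. Therefore $\vol(M_\phi)<6\pi\log17<54$.

\smallskip
\noindent\emph{Step 2: the rotation number.}
Give $\s$ a $\varrho$-invariant hyperbolic metric and make the curves geodesic. Lift a central $2g$-gon to $\HH^2$. Its sides lie on lifts $\tilde b_i$ and $\tilde c_i$. A lift $\tilde\varrho$ rotates the polygon about an interior point $x$ and shifts these indices by one. Lift each twist so that it is the identity near $x$.

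On the circle at infinity, a lifted twist preserves each arc cut off by a lift of its curve that is visible from $x$. It moves all its non-fixed points in one direction, because a twisted ray from $x$ turns the same way at every crossing. Call this direction positive for the lifts of $t_{a_j}$ and $t_{c_j}$. It is then negative for the lifts of $t_{b_j}^{-1}$. The lifts of $t_{a_j}$ and $t_{c_j}$ fix the endpoints of every $\tilde c_i$, and the lifts of $t_{b_j}^{-1}$ fix the endpoints of every $\tilde b_i$.

Let $J_i$ be the closed arc cut off by $\tilde b_i$ on the side away from $x$. These arcs are disjoint and cyclically ordered, and $J_i$ contains exactly one endpoint of $\tilde c_i$. Let $K_i\subset J_i$ be the arc that runs in the positive direction from the initial point of $J_i$ to that endpoint.

The lifts of $t_{a_j}$ and $t_{c_j}$ fix the terminal point of $K_i$ and move points positively. The lifts of $t_{b_j}^{-1}$ fix the initial point of $K_i$ and move points negatively. So all of them map $K_i$ into itself. Since $\tilde\varrho(K_i)=K_{i+1}$, the resulting lift of $\phi$ satisfies $\tilde\phi(K_i)\subset K_{i+1}$. Thus $\tilde\phi^g$ has a fixed point in $K_0$, whose orbit visits $K_0,K_1,\ldots,K_{g-1}$ in order. So $\tilde\phi$ has rotation number $\pm1/g$, and Proposition \ref{prop:rotation} gives $L^{\dn}(\phi)\geq g-4$.
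\end{proof}

\subsection{Stretch factors}

\begin{corollary}\label{cor:stretch}
Let $\phi$ be pseudo-Anosov with stretch factor $\lambda$. For every non-empty multicurve $\gamma$ and every $P\in\CV$, the sequence $n(\phi^j(\gamma),P)/\lambda^{(3g-3)j}$ has a finite positive limit. In particular,
$$\lim_{j\to\infty}\sqrt[j]{n(\phi^j(\gamma),P)}=\lambda^{3g-3}.$$
\end{corollary}

\begin{proof}
For each $\alpha\in P$, the sequence $I(\phi^j(\gamma),\alpha)/\lambda^j$ has a finite positive limit \cite[Theorem 12.2]{FLP}. Now apply Theorem \ref{thm:formula}.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:farey}]
The two curves lie in a one-holed torus or a four-holed sphere, and we may take their slopes to be $1/0$ and $p/q$ with $q\geq1$. Then $i=q$ in the torus and $i=2q$ in the sphere. If $i\leq2$, then $\de(P,Q)=1$.

Otherwise, replace $1/0$ by an integer nearest to $p/q$. This is an elementary move, and it changes $i$ to some $i'\leq i/2$. Since $p$ and $q$ are coprime, equality holds only for $q=2$. If $3\leq i\leq6$, then $i'\leq2$, and so $\de(P,Q)\leq2$. If $i\geq7$, then $i'\leq i-4$, and by induction $\de(P,Q)\leq1+\lceil(i-4)/2\rceil=\lceil i/2\rceil-1$.
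\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:handle}]
The curve $\sigma$ bounds a one-holed torus $T$ containing $\alpha$ and $\beta$. It misses all the curves of $Q$ except $\beta'$, which it meets in two points. The curve $\beta'$ cannot be isotoped out of $T$, since it meets $\alpha$ once. It cannot be isotoped into $T$, since it is disjoint from $\beta$ and not parallel to it. So $I(\sigma,\beta')=2$.

As $\sigma$ separates $\s$, it is not a non-peripheral curve in a one-holed torus. Hence exchanging $\beta'$ and $\sigma$ is an $A$-move. Exchanging $\beta$ and $\alpha$ inside $T$ is then an $S$-move.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reorder}]
Let $y$ be the edge that is moved, and let $F_i$ be the subsurfaces defined by $\Or$. We move $y$ by transposing it with the preceding edges one at a time. Transposing $y$ with $x=x_i$ changes a single term in the sequence of subsurfaces. Writing $F=F_{i-1}$, it replaces $F_x=F\cup x$ by $F_y=F\cup y$.

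The region between $\partial F$ and $\partial(F\cup x\cup y)$ is a collar of $\partial F$ with two bands attached. If the bands lie in different components of this region, then every circle of $\partial F_x$ and $\partial F_y$ is parallel to a boundary circle of the region, and the pants decomposition does not change. Otherwise the bands lie in one component $W$, with $\chi(W)=-2$. We can draw $\partial F_x$ and $\partial F_y$ so that they cross in four points, two at each end of the band $y$. There are two cases.

\smallskip
\noindent(I) \emph{The four ends of $x$ and $y$ lie on one circle of $\partial F$, and they alternate.}
Then $W$ is a two-holed torus. In $W$, the boundary $\partial F_x$ consists of two circles $u,u'$, and $\partial F_y$ consists of two circles $v,v'$. Each of $u,u'$ meets each of $v,v'$ once.

Since $g\geq2$, at most one circle of $\partial W$ is inessential in $\s$. If one is, then $u$ is isotopic to $u'$ and $v$ is isotopic to $v'$. The transposition then removes one curve and is an $S$-move. If neither is, the transposition removes two curves. It is realized by the three elementary moves
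$$\{u,u'\}\to\{u,\sigma\}\to\{v,\sigma\}\to\{v,v'\}$$
given by Lemma \ref{lem:handle}, where $\sigma$ bounds a neighborhood of $u\cup v$.

\smallskip
\noindent(II) \emph{Any other configuration.}
Then $W$ is a four-holed sphere. Up to isotopy in $W$, each of $\partial F_x$ and $\partial F_y$ contains one non-peripheral circle of $W$; call them $u$ and $v$. If a circle of $\partial W$ bounds a disc in $\s$, then $u$ and $v$ are inessential or isotopic to circles of $\partial W$, and nothing changes.

Otherwise $I(u,v)\in\{0,2,4\}$. If $I(u,v)=0$, nothing changes. If $I(u,v)=2$ or $4$, the transposition removes the curve $u$ and is realized by one or two $A$-moves, respectively. Call the transposition \emph{expensive} if $I(u,v)=4$. In that case all four crossing points lie on $u\cap v$. So both sides of the band $y$ lie on $v$, and both ends of $y$ cross $u$. Since $\s$ is orientable, this means that the ends of $y$ lie on different circles of $\partial F_{i-1}$ and on the same circle of $\partial F_i$.

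\smallskip
In all cases, a transposition costs at most two elementary moves for each curve that it removes. A removed curve lies in $\partial F_i$, so it belongs to $R(\Or)$. It has non-zero intersection number with a curve of $\partial(F_{i-1}\cup y)$, and that curve survives all the later transpositions. So a removed curve never returns. Exactly $j$ curves are therefore removed in total, and the distance is at most $2j$.

Suppose that $j=2$. The total cost exceeds $3$ only if there are two expensive transpositions. Between them there would be an index $i$ such that the ends of $y$ lie on one circle of $\partial F_{i-1}$ and on different circles of $\partial F_i$. The ends of $x_i$ would then lie on that circle and alternate with those of $y$. This is case (I), which removes a third curve. That is a contradiction, so the cost is at most $3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

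\bibitem{ATW} T.~Aougab, S.~J. Taylor and R.~C.~H. Webb, \emph{Effective Masur--Minsky distance formulas and applications to hyperbolic 3-manifolds}, preprint.

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem{Br1} J.~F. Brock, \emph{The Weil-Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003), 495--535.

\bibitem{Br2} J.~F. Brock, \emph{Weil-Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. \textbf{11} (2003), 987--999.

\bibitem{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{CM} L.~Charles and J.~March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $SU(2)$}, Comment. Math. Helv. \textbf{87} (2012), 409--431.

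\bibitem{RD} R.~Detcherry, \emph{Asymptotic formulae for curve operators in TQFT}, Geom. Topol. \textbf{20} (2016), 3057--3096.

\bibitem{DK} R.~Detcherry and E.~Kalfagianni, \emph{Pants complex, TQFT and hyperbolic geometry}, arXiv:2111.14415.

\bibitem{FLM} B.~Farb, C.~J. Leininger and D.~Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. \textbf{228} (2011), 1466--1502.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on surfaces}, Princeton University Press, 2012.

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem{Go} W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{HT} A.~Hatcher and W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

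\bibitem{JW} L.~C. Jeffrey and J.~Weitsman, \emph{Toric structures on the moduli space of flat connections on a Riemann surface: volumes and the moment map}, Adv. Math. \textbf{106} (1994), 151--168.

\bibitem{KM} S.~Kojima and G.~McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. \textbf{22} (2018), 2403--2426.

\bibitem{LY} M.~Lackenby and M.~Yazdi, \emph{Bounds for the number of moves between pants decompositions, and between triangulations}, arXiv:2401.14233.

\bibitem{Ma} D.~Margalit, \emph{Automorphisms of the pants complex}, Duke Math. J. \textbf{121} (2004), 457--479.

\bibitem{Pe1} R.~C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem{Pe2} R.~C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. \textbf{113} (1991), 443--450.

\bibitem{RBC} A.~S. Rapinchuk, V.~V. Benyash-Krivetz and V.~I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996), 29--71.

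\bibitem{Sa} K.~Sakai, \emph{Electric Teichm\"uller spaces and $k$-multicurve graphs}, arXiv:2603.03757.

\bibitem{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--80.

\end{thebibliography}

\end{document}
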